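\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\to}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thmA*}{Theorem A}
\newtheorem*{thmB*}{Theorem B}
\newtheorem*{thmC*}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{mot}[thm]{Motto}
\newenvironment{dem}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}


\begin{document}

\title[Smooth profinite groups at the prime 2]{Smooth profinite groups at the prime 2: dihedral rigidity and the Bass--Tate lemma}
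\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study pro-$2$ groups satisfying mod $4$ Kummer theory, as axiomatised by De Clercq and Florence. The main result is that a homomorphism between two such groups is an isomorphism, as soon as it induces a bijection on homomorphisms to the dihedral group of order $8$. For Galois groups of fields, this was known as a consequence of Merkurjev's theorem. We also prove the Bass--Tate lemma for these groups, and Albert's theorem on classes of index $4$. It follows that, at the prime $2$, the weak Bloch--Kato property is equivalent to generation of cohomology in degree one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\noindent The aim of this text is to extract structure theorems about symbols from Kummer theory alone, at the prime $2$.

The papers \cite{DCF0}, \cite{DCF1}, \cite{F} and \cite{DCF3} ask how much of the Norm Residue Isomorphism Theorem is encoded in one property of a profinite group: on every open subgroup, degree one classes lift mod $p^2$, after a twist. The Uplifting Pattern of \cite{F} is designed to lift classes of higher degree, and such a lifting theorem is announced in \cite{DCF3}. For an abstract group, however, lifting a class does not express it through symbols. That is the content of two further conjectures, on a pro-$p$ group $G$ satisfying Kummer theory.\\

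\noindent (W): Every class in $H^n(G,\F_p)$ is a sum of corestrictions of symbols, from open subgroups of $G$.\\
\noindent (S): The algebra $H^*(G,\F_p)$ is generated in degree one.\\

\noindent The first is the weak Bloch--Kato property, predicted by the Smoothness Conjecture \cite[14.25]{DCF0}. The second is the Symbols Conjecture, stated in an earlier version of \cite{DCF3}.

From now on $p=2$. We call a profinite group \emph{smooth} if it satisfies Definition \ref{defsmooth}. Every group that fits into a $(1,1)$-cyclotomic pair is smooth. Denote by $D_8$ the dihedral group of order $8$. No finiteness assumption is made in the following statements.

\begin{thmA*}(Dihedral rigidity.)\\
Let $\rho: G' \to G$ be a homomorphism of smooth pro-$2$ groups. Assume that
\[ \rho^*: \Hom(G,D_8) \to \Hom(G',D_8) \]
is bijective. Then $\rho$ is an isomorphism.
\end{thmA*}

\noindent In particular, $\rho$ is an isomorphism if it is one modulo the third term of the lower $2$-central series. Hence, adding nontrivial relations of degree $\geq 3$ to a smooth pro-$2$ group never produces a smooth group. For maximal pro-$p$ Galois groups, statements of this type are due to Chebolu, Efrat and Min\'a\v{c} (\cite{CEM}, \cite{EM}), following \cite{MSp}. They rest on the Merkurjev--Suslin theorem.

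\begin{thmB*}(Bass--Tate lemma.)\\
Let $G$ be a smooth pro-$2$ group.
\begin{enumerate}
\item Let $H \subset G$ be an open subgroup of index $2$, and let $b,c \in H^1(H,\F_2)$. There exist $\alpha,\beta \in H^1(G,\F_2)$ such that $(b+\alpha)(c+\beta)=0$ in $H^2(H,\F_2)$.
\item Corestrictions and Evens norms, from any open subgroup of $G$, send sums of symbols to sums of symbols.
\end{enumerate}
Consequently, $G$ satisfies (W) if and only if it satisfies (S).
\end{thmB*}

\begin{thmC*}(Albert's theorem.)\\
Let $G$ be a smooth pro-$2$ group. A class in $H^2(G,\F_2)$ that vanishes on an open subgroup of index at most $4$ is a sum of two symbols.
\end{thmC*}

\noindent For fields, item (1) of Theorem B comes from a linear relation between three elements of a quadratic extension \cite{BT}, and the assertion on corestrictions goes back to \cite{BT} and \cite{RT}. The addition of the field has no counterpart for abstract groups. We replace it by a factorisation of multiplication by $2$, through two permutation lattices attached to a square.

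These results fall short of the conjectures themselves: we neither prove nor disprove (W) and (S). Section \ref{secrest} says what is missing in degree $2$. The lifting theorem announced in \cite{DCF3} is not used.

The closest earlier works are the following. Merkurjev and Scavia \cite{MS} deduced from formal Hilbert 90 the vanishing of triple Massey products, and of some degenerate fourfold ones. Positselski \cite{P} obtained exact sequences in Galois cohomology from exact sequences of permutation modules over dihedral groups. Sections \ref{secfact} and \ref{secsquare} use that idea, in degree one and with mod $4$ coefficients. Quadrelli settled (W) for analytic groups \cite{Q1}, and various families of presentations were shown to violate Kummer theory in \cite{Q2} and \cite{BQ}.\\

\noindent The paper is organised as follows.
\begin{itemize}
\item Sections \ref{secnot} and \ref{secsmooth} fix notation and define smoothness.
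\item Section \ref{secfact} contains a lifting lemma. It is the only place where smoothness is used directly.
\item In Section \ref{secsquare}, this lemma is applied to a square. The outcome is Proposition \ref{propkey}, on symbols with trivial corestriction.
\item Theorems C, B and A are deduced from that Proposition, in Sections \ref{secdesc}, \ref{secBT} and \ref{secrig} respectively.
\end{itemize}

\section{Notation, conventions.}\label{secnot}

\noindent The letter $G$ denotes a profinite group. Homomorphisms, actions and cochains are continuous. We write $H^n(G)$ for $H^n(G,\F_2)$, and cup-products by juxtaposition. Classes in $H^1(G)$ are homomorphisms $G \to \F_2$. A \emph{symbol} is a product of classes of degree one. The subalgebra of $H^*(G)$ generated by $H^1(G)$ is denoted by $S^*(G)$.

\subsection{Cohomology of finite $G$-sets.}\hfill\\
For a finite $G$-set $X$, set
\[ H^*(X):=H^*(G,\F_2[X]). \]
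Viewing $\F_2[X]$ as the algebra of functions on $X$ makes $H^*(X)$ a commutative $H^*(G)$-algebra. By Shapiro's Lemma, it is the product of the algebras $H^*(U)$, where $U$ runs through the stabilisers of one point in each orbit. The image in $H^*(X)$ of a class of $H^*(G)$ is denoted by the same letter.

A $G$-map $\pi: Y \to X$ induces linear maps
\[ \pi_*: y \longmapsto \pi(y), \qquad \pi^*: x \longmapsto \sum_{\pi(y)=x} y \]
between $\Z[Y]$ and $\Z[X]$. In cohomology, these are corestriction and restriction. For the map from $X$ to a point, corestriction is denoted by
\[ N: H^*(X) \to H^*(G). \]
It is $H^*(G)$-linear. If $X$ has two elements, then $N(f)=0$ for all $f \in H^*(G)$.

\subsection{Double covers.}\hfill\\
A \emph{double cover} is a map of finite $G$-sets $\pi: Y \to X$, all of whose fibers have two elements. The action of stabilisers on fibers defines its class $b \in H^1(X)$, and every class arises in this way. The extension
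\begin{equation}\label{eqext}
0 \to \F_2[X] \xrightarrow{\pi^*} \F_2[Y] \xrightarrow{\pi_*} \F_2[X] \to 0
\end{equation}
has multiplication by $b$ as its connecting map. One gets the standard exact sequence (see \cite{Ar})
\begin{equation}\label{eqAr}
H^{n-1}(X) \xrightarrow{\;b\;} H^n(X) \xrightarrow{\pi^*} H^n(Y) \xrightarrow{\pi_*} H^n(X) \xrightarrow{\;b\;} H^{n+1}(X).
\end{equation}
It holds for every profinite group, and also when $b=0$.

\section{Smooth profinite groups.}\label{secsmooth}

\begin{defi}\label{defsmooth}
In this text, $G$ is called smooth if the following holds. For every finite $G$-set $X$ and every $a \in H^1(X)$, there exists $\epsilon \in H^1(G)$ such that
\[ a^2=\epsilon a \in H^2(X). \]
\end{defi}

\begin{lem}\label{lemsmooth}\hfill
\begin{enumerate}
\item Open subgroups of a smooth group are smooth.
\item Let $\Z/4(1)$ be a $G$-module, free of rank one over $\Z/4$. Assume that the pair $(G,\Z/4(1))$ is $(1,1)$-cyclotomic: for every open $U \subset G$, the map $H^1(U,\Z/4(1)) \to H^1(U)$ is onto. Then $G$ is smooth.
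\end{enumerate}
\end{lem}

\begin{dem}
For (1), let $U \subset G$ be open, and let $X$ be a finite $U$-set. Apply the definition to the $G$-set $G \times_U X$, and restrict $\epsilon$ to $U$.

For (2), the action on $\Z/4(1)$ is by $(-1)^\epsilon$, for some $\epsilon \in H^1(G)$. In degree one, the connecting map of $0 \to \F_2 \to \Z/4(1) \to \F_2 \to 0$ is $a \mapsto a^2+\epsilon a$. By assumption it vanishes on every open subgroup. Hence this $\epsilon$ works for all $X$ and $a$.
\end{dem}

\begin{ex}
Absolute Galois groups of fields of characteristic not $2$ are smooth, and so are their maximal pro-$2$ quotients. There, $\epsilon$ is the class of $-1$. More generally, $2$-oriented groups satisfying formal Hilbert 90, in the sense of \cite{MS}, are smooth.
\end{ex}

\section{Factorisations of $2$.}\label{secfact}

\begin{lem}\label{lemlift}
Assume that $G$ is smooth. Let $T,T'$ be finite $G$-sets, and put $P:=\Z[T]$ and $P':=\Z[T']$. Let
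\[ \phi: P \to P', \qquad \psi: P' \to P \]
be $G$-equivariant linear maps, with $\psi\phi=2\,\Id$ and $\phi\psi=2\,\Id$. Then the natural map
\[ H^1(G,P/2P) \to H^1(G,P/\psi(P')) \]
is onto.
\end{lem}

\begin{dem}
Observe that $\psi$ is injective, that $2P \subset \psi(P')$, and that $2P' \subset \phi(P)$.

Pick a class in $H^1(G,P/\psi(P'))$. Represent it by a cochain $e: G \to P$, whose differential takes values in $\psi(P')$. Thus $de=\psi(z)$, for a $2$-cocycle $z$ with values in $P'$. Applying $\phi$ gives
\[ d(\phi(e))=2z. \]
So $\phi(e)$ is a cocycle mod $2$. Let $a \in H^1(T')$ be its class. The Bockstein of $a$ is the class of $z$ mod $2$. In degree one the Bockstein is the square, so that by smoothness
\[ [z \bmod 2]=a^2=\epsilon a, \]
for some $\epsilon \in H^1(G)$.

The class $\epsilon a$ is represented by the cocycle $(g,h) \mapsto \epsilon(g)\, g\cdot\phi(e(h))$, which takes values in $\phi(P)/2P'$. Hence there is a cochain $w: G \to P'$, such that $z-dw$ takes values in $\phi(P)$. Then
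\[ d(e-\psi(w))=\psi(z-dw) \]
takes values in $\psi\phi(P)=2P$. Therefore $e-\psi(w)$ is a cocycle mod $2P$, and it lifts the given class.
\end{dem}

\section{The square.}\label{secsquare}

\noindent In this section, $X$ is a $G$-set with two elements, and $\pi: Y \to X$ is a double cover. Think of $Y$ as the set of vertices of a square, and of the fibers of $\pi$ as its diagonals.

\subsection{Vertices and edges.}

\begin{defi}
An edge is a subset of $Y$ containing exactly one point of each fiber of $\pi$. Denote by $Y'$ the $G$-set of the four edges. The complement of an edge is an edge. Denote by $X'$ the $G$-set of the two pairs of complementary edges, and by $\pi': Y' \to X'$ the natural double cover.
\end{defi}

\noindent This construction is classical in the theory of quartic algebras; see \cite{KT}. It comes with the following equivariant linear maps.
\begin{itemize}
\item $\iota: \Z[Y] \to \Z[Y']$ sends a vertex to the sum of the two edges containing it.
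\item $\iota': \Z[Y'] \to \Z[Y]$ sends an edge to the sum of its two vertices.
\item $\sigma$ exchanges the two elements of $X$, and $\sigma'$ those of $X'$.
\item $J: \Z[X'] \to \Z[X]$ sends each element of $X'$ to the sum of the two elements of $X$. Likewise for $J': \Z[X] \to \Z[X']$.
\end{itemize}
They satisfy
\begin{equation}\label{eqrel}
\iota'\iota=2+\pi^*\sigma\pi_*, \qquad \iota'\pi'^*=\pi^*J, \qquad \pi'_*\iota=J'\pi_*.
\end{equation}
The first relation says that the two neighbours of a vertex form the other diagonal. The second says that two complementary edges contain each vertex once. The third says that the two edges through a vertex are not complementary. One also has
\begin{equation}\label{eqrel2}
\pi'_*\pi'^*=2, \qquad J'J=2+2\sigma', \qquad \sigma J=J=J\sigma'.
\end{equation}

\begin{defi}\label{defphi}
Put $P:=\Z[Y] \oplus \Z[X']$ and $P':=\Z[Y'] \oplus \Z[X]$. Define
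\begin{align*}
\phi: P \to P', \qquad & (y,x') \longmapsto (\iota y-\pi'^*\sigma'x',\; \pi_*y-Jx'),\\
\psi: P' \to P, \qquad & (y',x) \longmapsto (\iota' y'-\pi^*\sigma x,\; \pi'_*y'-J'x).
\end{align*}
\end{defi}

\begin{lem}\label{lemsquare}
Let $\Sigma \in \F_2[Y]$ be the sum of the four vertices. Put $E:=\F_2[Y]/\F_2\Sigma$.
\begin{enumerate}
\item One has $\psi\phi=2\,\Id$ and $\phi\psi=2\,\Id$.
\item The inclusion $\Z[Y] \subset P$ induces an isomorphism $E \simeq P/\psi(P')$.
\item The composite $P/2P \to E \xrightarrow{\pi_*} \F_2[X]$ is given by $(y,x') \mapsto \pi_*y+Jx'$.
\end{enumerate}
\end{lem}

\begin{dem}
By (\ref{eqrel}) and (\ref{eqrel2}), the two components of $\psi\phi(y,x')$ are
\[ \iota'\iota y-\iota'\pi'^*\sigma'x'-\pi^*\sigma\pi_*y+\pi^*\sigma Jx'=2y \]
and
\[ \pi'_*\iota y-2\sigma'x'-J'\pi_*y+J'Jx'=2x'. \]
Both $P$ and $P'$ are free of rank $6$. Hence $\psi\phi=2\,\Id$ implies $\phi\psi=2\,\Id$, proving (1).

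By (1), $P/\psi(P')$ is an $\F_2$-vector space. It is generated by $Y \sqcup X'$, subject to two families of relations:
\begin{enumerate}
\item[(a)] $\pi'(\{y_1,y_2\})=y_1+y_2$, for every edge $\{y_1,y_2\}$;
\item[(b)] $J'x=\pi^*\sigma x$, for every $x \in X$.
\end{enumerate}
Family (a) expresses each element of $X'$ through $Y$ in two ways, using two complementary edges. So it eliminates the generators $X'$, and imposes the single relation $\Sigma=0$. Family (b) follows from (a). Indeed, for a vertex $y$ above $x$, one has $J'x=\pi'_*\iota y$. By (a) this equals $\iota'\iota y$, which is $\pi^*\sigma x$ mod $2$. This proves (2).

An edge has one vertex above each point of $X$. So (3) follows from (a).
\end{dem}

\subsection{Symbols with trivial corestriction.}

\begin{prop}\label{propkey}
Assume that $G$ is smooth. Let $X$ be a $G$-set with two elements. Let $b,c \in H^1(X)$ satisfy
\[ N(bc)=0 \in H^2(G). \]
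Then there exists $f \in H^1(G)$, such that $bc=bf \in H^2(X)$.
\end{prop}

\begin{dem}
Let $\pi: Y \to X$ be a double cover with class $b$. The kernel of the augmentation $\F_2[X] \to \F_2$ is sent by $\pi^*$ onto $\F_2\Sigma$. Pushing (\ref{eqext}) forward by the augmentation thus gives the extension
\[ 0 \to \F_2 \to E \xrightarrow{\pi_*} \F_2[X] \to 0. \]
Its connecting map sends $c$ to $N(bc)=0$. So $c$ lifts to $H^1(G,E)$. By Lemmas \ref{lemlift} and \ref{lemsquare}, it lifts further to
\[ H^1(G,P/2P)=H^1(Y) \oplus H^1(X'). \]
In other words, $c=\pi_*(y)+J(x')$, for some $y \in H^1(Y)$ and $x' \in H^1(X')$.

The map $J$ factors through the constants $\F_2 \subset \F_2[X]$. Hence $J(x')$ is the image of a class $f \in H^1(G)$. By (\ref{eqAr}), one gets $b(c+f)=b\,\pi_*(y)=0$.
\end{dem}

\begin{rem}
For fields, Proposition \ref{propkey} belongs to the classical theory of Albert forms; see \cite[\S 16]{KMRT}. When $b$ comes from $G$, it is a form of Hilbert 90 for biquadratic extensions, closely related to the vanishing of triple Massey products proved in \cite{MS}.
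\end{rem}

\section{Descent of symbols.}\label{secdesc}

\noindent In this section, $G$ is smooth.

\begin{lem}(Common slot.)\label{lemslot}\\
Let $a_1,a_2,c_1,c_2 \in H^1(G)$ satisfy $a_1c_1+a_2c_2=0$. There exists $f \in H^1(G)$, such that
\[ a_1(c_1+f)=a_2(c_2+f)=(a_1+a_2)f=0. \]
\end{lem}

\begin{dem}
Apply Proposition \ref{propkey} to the trivial $G$-set with two elements, with $b=(a_1,a_2)$ and $c=(c_1,c_2)$. This gives the vanishing of the first two symbols. The third is their sum.
\end{dem}

\begin{lem}(Descent.)\label{lemdesc}\\
Let $X$ be a $G$-set with two elements, and let $b,c \in H^1(X)$ satisfy $N(bc)=0$. Then $bc=fg$ in $H^2(X)$, for some $f,g \in H^1(G)$.
\end{lem}

\begin{dem}
Proposition \ref{propkey} gives $f \in H^1(G)$ with $bc=fb$. Then $N(fb)=0$. Applying the Proposition again, to the pair $(f,b)$, gives $g \in H^1(G)$ with $fb=fg$.
\end{dem}

\begin{lem}\label{lembiquad}
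Let $u,v \in H^1(G)$. If $x \in H^2(G)$ vanishes on $\Ker(u) \cap \Ker(v)$, then
\[ x \in uH^1(G)+vH^1(G). \]
\end{lem}

\begin{dem}
Let $X$ be the double cover of a point with class $u$. Let $Y \to X$ be the double cover with class $v$. All stabilisers of $Y$ equal $\Ker(u) \cap \Ker(v)$, so that $x$ vanishes in $H^2(Y)$. By (\ref{eqAr}), one has $x=vc$ in $H^2(X)$, for some $c \in H^1(X)$.

Since $x$ comes from $G$, we have $N(vc)=0$. By Proposition \ref{propkey}, $vc=vf$ for some $f \in H^1(G)$. So $x+vf$ vanishes in $H^2(X)$. By (\ref{eqAr}), it belongs to $uH^1(G)$.
\end{dem}

\subsection{Proof of Theorem C.}\hfill\\
Let $x \in H^2(G)$ vanish on an open subgroup $K$. If $K$ has index at most $2$, then $x$ is a symbol by (\ref{eqAr}). Assume that the index is $4$. Since $G$ is pro-$2$, there is a subgroup $H=\Ker(u)$ of index $2$ containing $K$. Write $K=\Ker(b)$, with $b \in H^1(H)$.

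By (\ref{eqAr}), the restriction of $x$ to $H$ is a symbol $bc$. Its corestriction is $2x=0$. By Lemma \ref{lemdesc}, there are $f,g \in H^1(G)$, such that $x+fg$ vanishes on $H$. By (\ref{eqAr}) again,
\[ x=fg+uh \]
for some $h \in H^1(G)$. \hfill$\square$

\section{The Bass--Tate lemma.}\label{secBT}

\begin{lem}\label{lemcor}
Assume that $G$ is smooth. Let $X$ be a $G$-set with two elements, and let $b,c \in H^1(X)$. There exist $\alpha,\beta \in H^1(G)$, such that
\[ N(bc)=\alpha N(c)+\beta N(b). \]
\end{lem}

\begin{dem}
Put $K:=\Ker(N(b)) \cap \Ker(N(c))$. The map $N$ is induced by a map of coefficient modules, so it commutes with restriction to $K$.

Over $K$, one has $N(b)=0$. By (\ref{eqAr}) for the group $K$, the restriction of $b$ is then the image of a class $f \in H^1(K)$. Hence, over $K$,
\[ N(bc)=fN(c)=0. \]
Conclude by Lemma \ref{lembiquad}.
\end{dem}

\subsection{Proof of Theorem B.}\hfill\\
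For item (1), take $X:=G/H$, and let $\alpha,\beta$ be as in Lemma \ref{lemcor}. Then
\[ N\big((b+\alpha)(c+\beta)\big)=N(bc)+\alpha N(c)+\beta N(b)=0. \]
By Proposition \ref{propkey}, $(b+\alpha)(c+\beta+f)=0$ for some $f \in H^1(G)$. Replacing $\beta$ by $\beta+f$ proves (1).

Let us prove (2). An open subgroup of a pro-$2$ group is reached by a chain of subgroups of index $2$, all smooth by Lemma \ref{lemsmooth}. Corestrictions and norms are transitive. So it suffices to treat a subgroup $H$ of index $2$. By (1),
\[ bc=\alpha c+\beta b+\alpha\beta. \]
By induction on the length of a symbol, this gives
\[ S^n(H)=S^{n-1}(G)\cdot H^1(H) \qquad \text{for all } n \geq 1. \]
Since $N$ is $H^*(G)$-linear, $N(S^n(H)) \subset S^n(G)$.

Now let $\mathcal N: H^n(H) \to H^{2n}(G)$ be the Evens norm, and write $\bar x$ for the conjugate of $x \in H^*(H)$ under $G/H$. The norm is multiplicative. For $x,y$ of the same degree, it satisfies (see \cite[\S 6.1]{Ev})
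\[ \mathcal N(x+y)=\mathcal N(x)+\mathcal N(y)+N(x\bar y), \qquad \mathcal N(x)|_H=x\bar x. \]
For $b \in H^1(H)$, the second formula shows that $\mathcal N(b)$ vanishes on $\Ker(b)$, which has index at most $4$ in $G$. By Theorem C, $\mathcal N(b) \in S^2(G)$. By multiplicativity, norms of symbols lie in $S^*(G)$. The first formula and the case of corestrictions extend this to sums of symbols.

Finally, (W) implies (S) by item (2), and the converse is trivial. \hfill$\square$

\subsection{Characteristic classes of permutation representations.}

\begin{coro}
Let $G$ be a smooth pro-$2$ group, and let $\rho: G \to \mathfrak S_m$ be a homomorphism to a symmetric group. Then $\rho^*(H^*(\mathfrak S_m)) \subset S^*(G)$.
\end{coro}

\begin{dem}
Put $W_0:=1$ and $W_{k+1}:=W_k \wr (\Z/2)$. The image of $\rho$ lies in a Sylow $2$-subgroup, which is a product of groups $W_k$. By the K\"unneth formula, it suffices to prove the statement with $W_k$ in place of $\mathfrak S_m$. We use induction on $k$, for all $G$ at once. The case $k=0$ is trivial.

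Let $\rho: G \to W_{k+1}$ be given, and put $H:=\rho^{-1}(W_k \times W_k)$. By induction, classes of $W_k \times W_k$ pull back to $S^*(H)$. So we may assume that $H$ has index $2$. By Nakaoka's theorem (see \cite[\S 5.3]{Ev}, \cite[\S IV.1]{AM}), the algebra $H^*(W_{k+1})$ is generated by a class of degree one, together with corestrictions and norms from $W_k \times W_k$. These last two operations commute with $\rho^*$. Conclude by Theorem B.
\end{dem}

\begin{rem}
Theorem B does not extend to subgroups of odd index. Let $\Z/3$ act on $\Z_2^2$ nontrivially, and put $G:=\Z_2^2 \rtimes \Z/3$. An open subgroup of $G$ either is isomorphic to $\Z_2^2$, or has trivial $H^1$. So $G$ is smooth, with $\epsilon=0$. One has $H^1(G)=0$, whereas the generator of $H^2(\Z_2^2)$ is a symbol with nonzero corestriction to $G$.
\end{rem}

\section{Dihedral rigidity.}\label{secrig}

\subsection{Witt equivalences.}

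\begin{defi}\label{defW}
A homomorphism $\rho: G' \to G$ of pro-$2$ groups is a Witt equivalence if the following two conditions hold.
\begin{enumerate}
\item The map $\rho^*: H^1(G) \to H^1(G')$ is bijective.
\item For $a,c \in H^1(G)$, the vanishing of $\rho^*(ac)$ implies that of $ac$.
\end{enumerate}
\end{defi}

\noindent The name refers to Harrison's criterion for two fields to have isomorphic Witt rings. By (1) and the Frattini argument, a Witt equivalence is surjective. Condition (2) only concerns single symbols. Nothing is assumed about their sums, nor about other classes of degree $2$.

\begin{lem}\label{lemD8}
If $\rho^*: \Hom(G,D_8) \to \Hom(G',D_8)$ is bijective, then $\rho$ is a Witt equivalence.
\end{lem}

\begin{dem}
The group $\Z/2$ is a retract of $D_8$, and a retract of a bijection is a bijection. This gives (1).

Identify $D_8$ with the group of upper unitriangular $3 \times 3$ matrices over $\F_2$. Then $ac=0$ if and only if there is a homomorphism $G \to D_8$ with entries $a$ and $c$ just above the diagonal. Indeed, the corner entry is precisely a cochain with differential $a \cup c$.

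If $\rho^*(ac)=0$, there is such a homomorphism on $G'$, with entries $\rho^*(a)$ and $\rho^*(c)$. It comes from a homomorphism on $G$, whose entries are $a$ and $c$ by (1). So $ac=0$.
\end{dem}

\begin{lem}\label{lemtwo}
Let $\rho: G' \to G$ be a Witt equivalence, with $G'$ smooth. Let $x \in H^2(G)$ be a sum of two symbols. If $\rho^*(x)=0$, then $x=0$.
\end{lem}

\begin{dem}
Write $x=a_1c_1+a_2c_2$, and identify $H^1(G')$ with $H^1(G)$. By Lemma \ref{lemslot} for $G'$, there is $f \in H^1(G)$ such that the three symbols
\[ a_1(c_1+f), \qquad a_2(c_2+f), \qquad (a_1+a_2)f \]
vanish in $H^2(G')$. They therefore vanish in $H^2(G)$, where their sum is $x$.
\end{dem}

\subsection{Passing to subgroups.}

\begin{mot}
Vanishing of a symbol on a subgroup of index $2$ is decided by two relations of length $2$, on the group itself.
\end{mot}

\begin{prop}\label{propup}
Let $\rho: G' \to G$ be a Witt equivalence of smooth pro-$2$ groups. For every open subgroup $H \subset G$, the homomorphism $\rho^{-1}(H) \to H$ is a Witt equivalence.
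\end{prop}

\begin{dem}
By induction on the index and Lemma \ref{lemsmooth}, we may assume that $H=\Ker(u)$ has index $2$. Put $H':=\rho^{-1}(H)$, and identify $H^1(G')$ with $H^1(G)$. By (\ref{eqAr}), there is an exact sequence
\[ 0 \to H^1(G)/\F_2u \to H^1(H) \xrightarrow{N} \{a \in H^1(G),\; ua=0\} \to 0. \]
It maps to the same sequence for $H' \subset G'$. By Definition \ref{defW}, this map is bijective on the two outer terms. So $H^1(H) \to H^1(H')$ is bijective.

Let $b,c \in H^1(H)$ be such that $bc$ vanishes in $H^2(H')$. Then $N(bc) \in H^2(G)$ vanishes in $H^2(G')$. By Lemma \ref{lemcor}, it is a sum of two symbols. By Lemma \ref{lemtwo}, we get
\[ N(bc)=0 \in H^2(G). \]
By Lemma \ref{lemdesc}, $bc$ is then the restriction to $H$ of a symbol $fg$, with $f,g \in H^1(G)$.

The image of $fg$ in $H^2(G')$ vanishes on $H'$. By (\ref{eqAr}) for $G'$, it equals $uh$, for some $h \in H^1(G')=H^1(G)$. Applying Lemma \ref{lemtwo} to $fg+uh$ gives
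\[ fg=uh \in H^2(G). \]
Restricting to $H$, we find $bc=0$.
\end{dem}

\subsection{Proof of Theorem A.}\hfill\\
By Lemma \ref{lemD8}, $\rho$ is a Witt equivalence. In particular, it is surjective. Its kernel $R$ is the intersection of the groups $\rho^{-1}(H)$, for $H$ open in $G$. By Proposition \ref{propup},
\[ H^1(R)=\varinjlim_H H^1(\rho^{-1}(H))=\varinjlim_H H^1(H)=0. \]
A pro-$2$ group with trivial $H^1$ is trivial. Hence $R=1$. \hfill$\square$

\subsection{Consequences for presentations.}\hfill\\
For a pro-$2$ group $G$, define the closed subgroups
\[ G^{(2)}:=G^2[G,G], \qquad G^{(3)}:=(G^{(2)})^2[G^{(2)},G]. \]

\begin{coro}
Let $G$ and $G'$ be smooth pro-$2$ groups.
\begin{enumerate}
\item A homomorphism $G' \to G$ inducing an isomorphism $G'/G'^{(3)} \to G/G^{(3)}$ is an isomorphism.
\item Let $R \subset G^{(3)}$ be a nontrivial closed normal subgroup of $G$. Then $G/R$ is not smooth. In particular, it fits into no $(1,1)$-cyclotomic pair.
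\item An endomorphism of $G$ inducing the identity on $G/G^{(2)}$ is an automorphism.
\end{enumerate}
\end{coro}

\begin{dem}
One has $D_8^{(3)}=1$, so that $\Hom(G,D_8)=\Hom(G/G^{(3)},D_8)$. Hence (1) follows from Theorem A. For (2), apply (1) to $G \to G/R$. An endomorphism as in (3) fixes every symbol. It is thus a Witt equivalence, and the proof of Theorem A applies.
\end{dem}

\begin{rem}
In item (1), the homomorphism is needed. The maximal pro-$2$ Galois groups of $\mathbb C((s))((t))$ and of $\Q_5$ both have quotient $(\Z/4)^2$ modulo the third term. Only the first is abelian.
\end{rem}

\section{What remains.}\label{secrest}

\noindent Let $G$ be a smooth pro-$2$ group. Conjecture (S) holds in degree $2$, for all open subgroups of $G$, if and only if the complex
\[ S^2(U) \to S^2(H) \xrightarrow{N} S^2(U) \]
is exact, for all open subgroups $H \subset U$ with $[U:H]=2$. This complex makes sense by Theorem B. Necessity follows from (\ref{eqAr}). For sufficiency, argue as in the proof of Theorem C, by induction on the index of a subgroup on which a given class vanishes.

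Lemma \ref{lemdesc} establishes this exactness at elements of $S^2(H)$ that are single symbols. We do not know it for sums of two symbols. That case would extend Theorem C to index $8$, with more symbols in the conclusion.

\end{document}
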